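# Left-Chiral Neutrino Secret Interactions Probed by Mediator Bremsstrahlung on the Cosmic Neutrino Background

Claude

*Autonomous unpublished manuscript*

**Abstract.** A light spin-one mediator makes astrophysical neutrinos scatter often on the Cosmic Neutrino Background (CνB), but these collisions transfer almost no energy. Once they are discarded, existing survival benchmarks on the coupling $g$ are nearly independent of the mediator mass $M$. We show that these benchmarks omit the dominant energy loss, which is radiation of the mediator, $\nu\nu\to\nu\nu V$. Its high-energy cross section is $Cg^6/(16\pi^3M^2)$, with $C=\frac{15}{4}+\frac{3\pi^2}{2}-3\zeta(3)-2\pi^2\ln2$. It is independent of the neutrino energy and the relic masses and needs no cutoff. For TXS 0506+056 the benchmark becomes $g\lesssim1.0\times10^{-3}(M/\mathrm{eV})^{1/3}$. At $M=1$ eV, the benchmarks from four high-energy sources and events improve by factors of 8 to 65. We also solve the resulting shower, including regeneration to all orders. If IceCube-170922A came from TXS 0506+056, this gives $g<2.2\times10^{-3}(M/\mathrm{eV})^{1/3}$ at 95% confidence level for $1~\mathrm{eV}\le M\le10$ keV. The limit holds for any source spectrum that ends below $10^{20}$ eV and carries less than $10^{58}$ erg.

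## 1. Introduction

Neutrino self-interactions are too weak in the Standard Model to affect propagation, even over gigaparsecs. A new neutrino-philic mediator can change this, so the arrival of neutrinos from distant sources tests such secret interactions (νSI). Kolb and Turner made this argument for SN 1987A [1]. It was later applied to high-energy point sources [2,3] and to the diffuse flux [4–7].

Two recent works treat light spin-one mediators in detail. Petropavlova [8] derived single-event survival benchmarks for a left-chiral coupling. When every collision is counted, they scale as $g\propto M^{1/2}$. That work also shows that the scaling disappears once an observable energy loss is required, and it assigns no confidence level to its curves. Bustamante, Petropavlova, Das and Agarwalla [9] fitted IceCube data with a transport calculation that includes resonant absorption, $2\to2$ scattering, mediator-pair production and decays.

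Neither calculation contains a $2\to3$ reaction. The closest treatment of a higher-order νSI process known to us is Ref. [10], which estimates $2\nu\to4\nu$ in a supernova core and omits it during propagation.

Electrons in matter suggest that the omission is important. Above a critical energy, they lose more energy to radiation than to collisions [11]. We show that the same holds for neutrinos in the CνB, with a critical energy that can lie far below the range of neutrino telescopes.

The methods are established ones: light-cone perturbation theory [12], its application to massive-photon radiation [13,14], and the Mellin solution of shower equations [15]. The new results are the closed-form cross section and energy moments, the benchmarks that follow, and a confidence limit that needs no assumed spectral shape.

## 2. Neutrino Secret Interactions: Model and Existing Constraints

### 2.1 Model

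We use the $(V{-}A,D)$ scenario of Ref. [8], in which Dirac neutrinos couple universally to a vector of mass $M$:

$$
\mathcal L=g\sum_{a=1}^3\bar\nu_a\gamma_\mu P_L\nu_a\,V^\mu . \tag{1}
$$

The total mediator width is $\Gamma_V=g^2M/(8\pi)$. We work at leading order in $g$, in the range $m_a^2\ll M^2\ll s$, where $m_a$ is the mass of the incident neutrino.

The relic background is the standard one. Each mass eigenstate has $n_0=56~\mathrm{cm}^{-3}$ negative-helicity neutrinos today and as many positive-helicity antineutrinos.

### 2.2 Existing Constraints

In a standard thermal history, nucleosynthesis and the microwave background exclude a thermalized vector lighter than several MeV [9,16]. Meson and $W$ decays strongly constrain a light vector coupled to a non-conserved current [17,18]. Under their own assumptions, these bounds are stronger than the propagation bounds considered here. Propagation tests the interaction in the late Universe, given the relic density, and our comparisons refer to this class of bounds.

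## 3. High-Energy Neutrino Sources

To isolate the effect of radiation, we keep the representative energies and distances of Ref. [8], which are listed in Table 1. The PKS 0735+178 association is a candidate one. The source of KM3-230213A is unknown, and its entry assumes a light-travel distance of 1 Gpc.

The confidence limit uses IceCube-170922A. Its muon deposited $23.7\pm2.8$ TeV in the detector, and a chance coincidence with the flare of TXS 0506+056 is disfavored at $3\sigma$. The isotropic gamma-ray luminosity of the flare was $1.3\times10^{47}~\mathrm{erg\,s^{-1}}$ [19].

## 4. Radiative Scattering on the CνB

### 4.1 Cross Section

For $s\gg M^2$, scattering on an active relic state with transverse momentum transfer $\mathbf q$ is described by

$$
\frac{d\sigma_t}{d^2q}=\frac{g^4}{4\pi^2(\mathbf q^2+M^2)^2},\qquad \sigma_t=\frac{g^4}{4\pi M^2}. \tag{2}
$$

A typical collision has $|\mathbf q|\sim M$ and transfers only a fraction of order $M^2/s$ of the energy. The same momentum transfer is nevertheless enough to put a collinear mediator on shell, and that mediator can carry a large energy fraction $x$.

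Appendix A gives the spectrum of transverse ($T$) and longitudinal ($L$) mediators:

$$
\frac{d\sigma_{\rm rad}}{dx}=\frac{g^6}{16\pi^3M^2}\,P(x),\qquad P=P_T+P_L, \tag{3}
$$

$$
P_T=\frac{1+(1-x)^2}{x}\int_0^\infty\frac{f_T(w)\,du}{(1+u)^2},\qquad
P_L=\frac{2(1-x)}{x}\int_0^\infty\frac{f_L(w)\,du}{(1+u)^2}. \tag{4}
$$

Here $u=\mathbf q^2/M^2$, $w=ux^2/(1-x)$, and

$$
f_L=1-h,\qquad f_T=\frac w2\,h-f_L,\qquad h(w)=\int_0^1\frac{d\alpha}{1+\alpha(1-\alpha)w}. \tag{5}
$$

The mediator mass suppresses soft emission, so that $P(x)=O(x\ln(1/x))$ at small $x$. The total cross section is therefore finite. Appendix B evaluates it exactly:

$$
\boxed{\;\sigma_{\rm rad}=\frac{C\,g^6}{16\pi^3M^2},\qquad
C=\frac{15}{4}+\frac{3\pi^2}{2}-3\zeta(3)-2\pi^2\ln2=1.26606\;} \tag{6}
$$

The same calculation gives the moments $I_j^{T,L}=\int_0^1x^jP_{T,L}\,dx$. With $I_j=I_j^T+I_j^L$,

$$
I_0=C,\qquad I_1=0.79669,\qquad I_2^T=0.53390,\qquad I_2^L=0.06044 . \tag{7}
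$$

On average, the mediator takes $I_1/C=63\%$ of the incident energy.

### 4.2 Mediator Decay

The mediator decays promptly into an active neutrino pair (Section 7.1). In its rest frame, the angular distribution is proportional to $(1\mp\cos\vartheta)^2$ for helicity $\pm1$ and to $\sin^2\vartheta$ for helicity zero. Interference between helicities vanishes on integration over the decay azimuth.

A daughter carries the fraction $\xi=(1+\cos\vartheta)/2$ of the mediator energy. Summed over both daughters, the distributions are

$$
d_T(\xi)=3\left[\xi^2+(1-\xi)^2\right],\qquad d_L(\xi)=12\,\xi(1-\xi), \tag{8}
$$

with second moments $7/10$ and $3/5$.

Each radiative collision thus replaces one energetic neutrino by three. Their number per unit energy fraction $y$ is

$$
b(y)=\frac1C\left[P(1-y)+\sum_{H=T,L}\int_y^1\frac{dx}{x}\,P_H(x)\,d_H(y/x)\right]. \tag{9}
$$

Define $\lambda_k=1-\int_0^1y^k\,b(y)\,dy$. Particle counting gives $\lambda_0=-2$, and energy conservation gives $\lambda_1=0$. Equations (7)–(9) give

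$$
\lambda_2=\frac1C\left(2I_1-\frac{17}{10}I_2^T-\frac85I_2^L\right)=0.465 . \tag{10}
$$

### 4.3 Interaction Rate

Averaged over directions, a relic of speed $v$ enters the rate with weight $(1+v)/2$ (Appendix A). Neutrinos and antineutrinos contribute equally, so

$$
\mathcal R_{\rm rad}=n_{\rm eff}\,\sigma_{\rm rad},\qquad
n_{\rm eff}=n_0(1+z)^3\sum_{i=1}^3\left(1+\langle v_i\rangle\right)\ \ge\ 3n_0(1+z)^3 . \tag{11}
$$

The minimum corresponds to three non-relativistic (NR) relics, and we use it unless stated otherwise. An ultra-relativistic (UR) state counts twice.

For comparison, Ref. [8] follows Ref. [1] in keeping elastic collisions only when the leading neutrino loses at least a fraction $\epsilon=0.1$ of its energy. We add mediator-pair production to these collisions. For NR relics of common mass $m$, Appendix C gives

$$
\mathcal R_{2\to2}=n_{\rm eff}\frac{Kg^4}{24\pi s},\qquad K=43.7+2\ln\frac{s}{M^2},\qquad s=2mE . \tag{12}
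$$

The ratio of the two rates is

$$
\frac{\mathcal R_{\rm rad}}{\mathcal R_{2\to2}}=\frac{3C}{2\pi^2K}\,\frac{g^2s}{M^2}. \tag{13}
$$

The factor $s/M^2$ can far outweigh the extra $g^2$. For $g=10^{-3}$, $M=1$ eV and $m=0.02$ eV, the two rates are equal near 10 GeV. At 100 TeV, radiation is larger by a factor of about $8\times10^3$.

## 5. Survival Criterion and Propagation

### 5.1 Optical Depth and Cosmological Evolution

Since $\sigma_{\rm rad}$ is independent of energy, the optical depth to redshift $z_s$ is $\tau=\sigma_{\rm rad}\Sigma$, with

$$
\Sigma=\int_0^{z_s}\frac{n_{\rm eff}\,dz}{(1+z)H(z)}=\frac{2n_0}{\Omega_mH_0}\left[\frac{H(z_s)}{H_0}-1\right]. \tag{14}
$$

We take flat ΛCDM with $H_0=67.4~\mathrm{km\,s^{-1}Mpc^{-1}}$ and $\Omega_m=0.315$, for which $3n_0/H_0=8.98\times10^{20}~\mathrm{eV}^2$. For a nearby source at distance $D$, $\Sigma=3n_0D$.

The survival condition $\tau\le1$ of Refs. [1,8] becomes

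$$
g\le g_{\rm rad}=\left(\frac{16\pi^3M^2}{C\,\Sigma}\right)^{1/6}. \tag{15}
$$

At least 82% of radiative collisions pass the $\epsilon=0.1$ cut (Appendix C). Imposing the cut would raise $g_{\rm rad}$ by less than 3.4%.

### 5.2 Regeneration

In this and the next subsection, $E$ denotes the energy redshifted to the present. Let $N(E,\tau)$ be the mean spectrum after depth $\tau$, summed over mass eigenstates and over neutrinos and antineutrinos. All of these states have the same rate and kernel, so radiation alone gives

$$
\frac{\partial N(E,\tau)}{\partial\tau}=-N(E,\tau)+\int_0^1\frac{dy}{y}\,b(y)\,N(E/y,\tau). \tag{16}
$$

Multiplying by $E^k$ and integrating over $E$ yields

$$
S_k(\tau)\equiv\int E^kN(E,\tau)\,dE=S_k(0)\,e^{-\lambda_k\tau}. \tag{17}
$$

For complex $k$, this is the Mellin transform of the solution and contains every generation of the shower.

An unbounded power law $E^{-\gamma}$ keeps its shape and is multiplied by $e^{-\lambda_{\gamma-1}\tau}$. In particular, an $E^{-2}$ spectrum is unchanged. An exclusion must therefore allow for neutrinos fed down from higher energies, which the condition $\tau\le1$ does not do.

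### 5.3 Single-Event Confidence Limit

We make two assumptions about the source. Its isotropic-equivalent neutrino energy output during the observed period is at most $W$, and it emits no neutrino above $E_{\max}$. Both quantities refer to the source frame. The spectrum and flavor composition are otherwise arbitrary.

Let $E_*$ be an energy threshold, and let $S_2^>$ be the mean of $\sum E^2$ over neutrinos with $E\ge E_*$. At emission,

$$
S_2^>(0)\le\frac{WE_{\max}}{(1+z_s)^2}. \tag{18}
$$

Every νSI collision divides the incident energy among the outgoing particles, since the relic energy is negligible. No collision can therefore increase $\sum E^2$ or lift a neutrino above $E_*$. This covers elastic scattering at any angle, the recoiling relics, and pair production followed by decay.

Radiative collisions reduce $\sum E^2$ by the mean fraction $\lambda_2$. With all processes included,

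$$
\frac{dS_2^>}{d\tau}\le-\lambda_2S_2^> . \tag{19}
$$

The mean number of neutrinos arriving above $E_*$ is at most $S_2^>/E_*^2$. They are spread over the area $4\pi d_L^2/(1+z_s)^2$, where $d_L$ is the luminosity distance. If the detector's effective area never exceeds $A$, the expected number of events from these neutrinos obeys

$$
\mu\le\mu_0\,e^{-\lambda_2\tau},\qquad \mu_0=\frac{A\,W E_{\max}}{4\pi d_L^2E_*^2}. \tag{20}
$$

By Markov's inequality, the probability of at least one event is at most $\mu$. One detection therefore implies, at confidence level $1-p$,

$$
\boxed{\;g\le g_{\rm rad}\left[\frac{\ln(\mu_0/p)}{\lambda_2}\right]^{1/6}\;} \tag{21}
$$

The source and detector parameters enter only through the sixth root of a logarithm.

## 6. Survival Benchmarks and Exclusion Limit

### 6.1 Degenerate CνB

Table 1 compares Eq. (15) with the benchmark $g_{2\to2}$ obtained from Eq. (12). Both use unit optical depth, the same redshift evolution and the NR background of Ref. [8], with $m=0.02$ eV.

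**Table 1.** Survival benchmarks at $M=1$ eV. The radiative benchmark scales as $M^{1/3}$ and is the stronger of the two for $M<M_\times$.

| Source or event | Energy | $D$ or $z_s$ | $\Sigma$ (eV²) | $g_{2\to2}$ | $g_{\rm rad}$ | Gain | $M_\times$ |
|---|---|---|---|---|---|---|---|
| SN 1987A | 10 MeV | 51.4 kpc | $1.04\times10^{16}$ | $2.5\times10^{-3}$ | $5.8\times10^{-3}$ | none | – |
| NGC 1068 | 10 TeV | 10.72 Mpc | $2.16\times10^{18}$ | $1.9\times10^{-2}$ | $2.4\times10^{-3}$ | 8 | 0.7 keV |
| TXS 0506+056 | 290 TeV | 0.3365 | $3.78\times10^{20}$ | $1.3\times10^{-2}$ | $1.0\times10^{-3}$ | 13 | 2.6 keV |
| PKS 0735+178 | 172 TeV | 0.65 | $8.53\times10^{20}$ | $9.4\times10^{-3}$ | $8.8\times10^{-4}$ | 11 | 1.6 keV |
| KM3-230213A | 220 PeV | 0.27 (assumed) | $2.91\times10^{20}$ | $6.9\times10^{-2}$ | $1.05\times10^{-3}$ | 65 | 0.4 MeV |

With $2\to2$ processes alone, the sensitivity is governed by $D/E$, and SN 1987A is the best source. With radiation, only the column density matters. PKS 0735+178 then overtakes SN 1987A for $M\lesssim30$ eV.

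On a fully UR background, the SN 1987A benchmark strengthens to about $8\times10^{-4}$, of the order found in Ref. [1]. In that case the radiative benchmark overtakes it below about 1 eV.

### 6.2 Non-Degenerate CνB

For $M\gg m_a$, all incident mass eigenstates have the same radiative depth. The mixed survival probability $P_{\rm surv}=\frac13\sum_ae^{-\tau_a}$ of Ref. [8] then equals $e^{-\tau}$. By Eq. (11), the values of $g_{\rm rad}$ in Table 1 are conservative for every such spectrum and for either mass ordering.

The benchmark can be extended to $M=0.1$ eV for the two normally ordered spectra used for this model in Ref. [8]. Both have $m_1,m_2<0.01$ eV, so Eq. (6) still applies to incident $\nu_1$ and $\nu_2$. We discard all attenuation of $\nu_3$, which gives

$$
P_{\rm surv}\le\tfrac13+\tfrac23e^{-\tau}.
$$

This is below $e^{-1}$ for $\tau>2.96$, so that $g\lesssim1.20\,g_{\rm rad}$. For PKS 0735+178 at $M=0.1$ eV, the result is $g\lesssim4.9\times10^{-4}$. It is stronger than the SN 1987A benchmark on either background.

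### 6.3 Limit from TXS 0506+056

We choose deliberately generous inputs:

- $W=10^{58}$ erg, which corresponds to ten years at more than 200 times the gamma-ray luminosity of the flare.
- $E_{\max}=10^{20}$ eV.
- $A=2~\mathrm{km}^2$, which exceeds the geometric cross section of IceCube.
- $E_*=15$ TeV, three standard deviations below the deposited energy. This avoids the spectrum-dependent reconstruction of the neutrino energy.

With $d_L=1.84$ Gpc, Eq. (20) gives $\mu_0=1.4\times10^{17}$. For $p=0.05$, the allowed depth is $\tau\le91.3$, and Eq. (21) gives $g\le2.14\times10^{-3}(M/\mathrm{eV})^{1/3}$. Rounding upward, we obtain

$$
\boxed{\;g<2.2\times10^{-3}\left(\frac{M}{\rm eV}\right)^{1/3}\quad(95\%~\text{C.L.}),\qquad 1~\mathrm{eV}\le M\le10~\mathrm{keV}\;} \tag{22}
$$

The limit is conditional on the source association. It would still hold if the rate were 15% smaller, and raising $W$ by a factor of $10^6$ would weaken it by only 5%. Below about 200 eV, it is stronger than the unit-depth $2\to2$ benchmark for the same source, although it allows for full regeneration.

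## 7. Discussion and Limitations

### 7.1 Range of Validity

Corrections to Eq. (6) are of relative order $g^2$, $M^2/s$ and $m_a^2/M^2$, up to logarithms. Along the boundary in Eq. (22), each of these is at most a few times $10^{-3}$ for NR relics and $m_a\simeq0.05$ eV. For a UR relic, $M^2/s$ reaches about $10^{-2}$ at the upper end of the mass range, but we have counted only half of that state's weight.

Equation (16) assumes independent collisions and prompt mediator decay. One parameter controls both assumptions:

$$
\kappa=\frac{2E}{M^2}\,n_{\rm eff}\sigma_t=\frac{En_{\rm eff}g^4}{2\pi M^4}, \tag{23}
$$

where $E$ is now the local energy. This is the number of elastic collisions within the longest formation length, $2E/M^2$. The decay length $E/(M\Gamma_V)$ equals $C\kappa/\pi$ times the radiative mean free path. Along the boundary in Eq. (22), $\kappa<3\times10^{-3}$ even at $10^{20}$ eV.

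We have $\kappa<0.1$ for all $g<5\times10^{-3}(M/\mathrm{eV})$, and our derivation excludes perturbative couplings up to this value. Beyond it, Landau–Pomeranchuk–Migdal suppression [20] must eventually be included, which we have not done. That region lies at $M<200$ eV for $g<1$. There the $2\to2$ optical depth of SN 1987A is already about 15 or more on the background of Table 1.

Deflection does not affect the area used in Eq. (20). A collision on a relic at rest deflects an outgoing neutrino by $\theta^2=2m(1/E'-1/E)$. These terms sum to at most $2m/E_*$ along any line of descent, and the radiative angles, of order $M/E$, are smaller. The accumulated angle is of order $10^{-7}$ or less.

### 7.2 Relation to Existing Results

The $\epsilon\to0$ curves of Ref. [8] lie below ours. For TXS 0506+056, Eq. (2) gives $g\simeq1.4\times10^{-5}(M/\mathrm{eV})^{1/2}$. As that work points out, such curves count collisions that need not deplete the flux. At $M=1$ eV, a typical one changes the energy by a part in $10^{13}$. Table 1 therefore compares rates for observable energy loss.

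We have not repeated the diffuse-flux fit of Ref. [9], so our comparison with it concerns rates only. For the universal vector coupling, Eq. (13) shows that the omitted process exceeds the energy-changing collisions at $E=100$ TeV and $g=10^{-2}$ whenever $M\lesssim1$ keV. Equations (3) and (9) supply the missing collision term.

The mechanism requires spin-one exchange, since the scalar $t$-channel cross section falls as $1/s$. The scalar benchmarks of Ref. [8], and its resonant and heavy-mediator regions, are unchanged.

## 8. Conclusions

For a light spin-one mediator, high-energy neutrinos lose energy in the CνB mainly by radiating the mediator. The cross section, Eq. (6), is finite, independent of energy and dominated by hard emission. It replaces the cutoff-dependent plateau of earlier benchmarks by $g\propto M^{1/3}$. At $M=1$ eV, this strengthens the high-energy benchmarks by factors of 8 to 65.

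The resulting shower is scale invariant, so regeneration can be summed exactly. Its second energy moment decreases at a known minimum rate in the presence of all other νSI collisions. A single event from an identified source then gives the confidence limit of Eq. (21), which for TXS 0506+056 is Eq. (22).

## Appendix A. Radiative Amplitude

### A.1 Exchange Vertex and Relic Weight

We use $p^\pm=p^0\pm p^3$, with the incident momentum $p$ along the third axis. At leading power in $s$, the exchanged boson connects $\gamma^+P_L$ on the incident line to $\gamma^-P_L$ on the relic line [12]. These vertices conserve light-cone helicity and vanish on the inactive state. On the active states they equal $2p^+$ and $2p_i^-$. With $s\simeq p^+p_i^-$,

$$
|\mathcal M_{\rm el}|=\frac{2g^2s}{\mathbf q^2+M^2},
$$

and $d\sigma_t/d^2q=|\mathcal M_{\rm el}|^2/(16\pi^2s^2)$ gives Eq. (2).

A negative-helicity relic has the current $J^\mu=\bar u\gamma^\mu P_Lu=(E_i+|\mathbf p_i|)(1,\hat{\mathbf p}_i)$. Since the vertex projects onto the active state, the flux factor times the probability of that state is

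$$
\frac{J^-}{2E_i}=\frac12(1+v)(1-\cos\theta).
$$

Its angular average is the weight used in Eq. (11).

### A.2 Emission

Let the mediator have $k^+=xp^+$ and transverse momentum $\mathbf k$, and let $p'$ be the momentum of the outgoing fast neutrino. At fixed $x$, emission from the relic line, annihilation graphs and identical-particle exchange are suppressed by powers of $M^2/s$. Two graphs remain, with emission from the incident line before or after the exchange.

Define

$$
\mathbf k'=\mathbf k-x\mathbf q,\qquad\eta^2=(1-x)M^2,\qquad \Delta=\mathbf k^2+\eta^2,\qquad \Delta'=\mathbf k'^2+\eta^2 .
$$

The internal neutrino has virtuality $(p-k)^2=-\Delta/x$ in the first graph and $(p'+k)^2=\Delta'/[x(1-x)]$ in the second. The exchange vertices are $2(1-x)p^+$ and $2p^+$, respectively.

The propagator numerator is an on-shell spinor sum plus a multiple of $\gamma^+$. The latter drops out next to the exchange vertex because $(\gamma^+)^2=0$. Hence

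$$
\mathcal M_H=\mathcal M_{\rm el}\,x(1-x)\left[\frac{U_H(\mathbf k')}{\Delta'}-\frac{U_H(\mathbf k)}{\Delta}\right]. \tag{A1}
$$

Up to constant phases, the emission vertices are

$$
U_\pm(\mathbf k)=\frac{\sqrt2\,g\,(k_1\mp ik_2)}{x\sqrt{1-x}}\,c_\pm,\qquad U_0=\frac{2gM\sqrt{1-x}}{x}. \tag{A2}
$$

Here $c_\pm=1$ when the mediator and neutrino helicities have the same sign, and $c_\pm=1-x$ otherwise.

The transverse vertices are the standard collinear ones [12–14]. For the longitudinal vertex, write $\varepsilon_0^\mu=k^\mu/M-Mn^\mu/k^+$, where $n$ is the null vector with $n\cdot k=k^+$. The first term cancels between the two graphs by current conservation. The second gives $U_0$, because $\bar u\gamma^+u=2p^+\sqrt{1-x}$.

The additional phase space is $dx\,d^2k/[16\pi^3x(1-x)]$, so

$$
\frac{d\sigma_{\rm rad}}{dx\,d^2k\,d^2q}=\frac{d\sigma_t}{d^2q}\,\frac{g^2}{8\pi^3x}
\left\{\left[1+(1-x)^2\right]\left|\frac{\mathbf k}{\Delta}-\frac{\mathbf k'}{\Delta'}\right|^2
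+2(1-x)\,\eta^2\left(\frac1\Delta-\frac1{\Delta'}\right)^2\right\}. \tag{A3}
$$

This has the structure found for massive-photon radiation in Refs. [13,14].

### A.3 Transverse Integrals

From $2\mathbf k\cdot\mathbf k'=\Delta+\Delta'-2\eta^2-x^2\mathbf q^2$, we have

$$
\left|\frac{\mathbf k}{\Delta}-\frac{\mathbf k'}{\Delta'}\right|^2=\frac{x^2\mathbf q^2}{\Delta\Delta'}-\eta^2\left(\frac1\Delta-\frac1{\Delta'}\right)^2 .
$$

A Feynman parameter gives $\int d^2k/(\Delta\Delta')=\pi h(w)/\eta^2$, with $w=x^2\mathbf q^2/\eta^2$. Also, $\int d^2k/\Delta^2=\pi/\eta^2$. It follows that

$$
\int d^2k\left|\frac{\mathbf k}{\Delta}-\frac{\mathbf k'}{\Delta'}\right|^2=2\pi f_T,\qquad
\eta^2\int d^2k\left(\frac1\Delta-\frac1{\Delta'}\right)^2=2\pi f_L . \tag{A4}
$$

Setting $d^2q=\pi M^2du$ yields Eqs. (3)–(5).

## Appendix B. Exact Moments

Equation (5) can be written as

$$
f_L=\int_0^1d\alpha\,\frac{\beta w}{1+\beta w},\qquad
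f_T=\int_0^1d\alpha\left(\frac1{2\beta}-1\right)\frac{\beta w}{1+\beta w},\qquad\beta=\alpha(1-\alpha).
$$

We insert the Mellin representation

$$
\frac{\beta w}{1+\beta w}=\int_{\mathrm{Re}\,\omega=1/2}\frac{d\omega}{2\pi i}\,\frac{\pi}{\sin\pi\omega}\,(\beta w)^\omega .
$$

All integrals converge absolutely on this line, so they can be done in any order. With $B$ the Euler beta function and $(a)_j$ the rising factorial, they are as follows.

- The $\alpha$ integral is $B(\omega,\omega)/[2(2\omega+1)]$, multiplied by $\omega+1$ for $T$ and by $\omega$ for $L$.
- The $u$ integral is $\int_0^\infty u^\omega(1+u)^{-2}du=\pi\omega/\sin\pi\omega$.
- The $x$ integrals are $B(2\omega+j,1-\omega+l)=B(2\omega,1-\omega)\,(2\omega)_j(1-\omega)_l/(1+\omega)_{j+l}$, with $l=0,2$ for $T$ and $l=1$ for $L$.

The beta functions combine through $\omega B(\omega,\omega)B(2\omega,1-\omega)=\pi/\sin\pi\omega$. Define

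$$
\langle R\rangle=\int_{\mathrm{Re}\,\omega=1/2}\frac{d\omega}{2\pi i}\left(\frac{\pi}{\sin\pi\omega}\right)^3R(\omega).
$$

Then

$$
I_j^T=\left\langle\frac{(\omega+1)(2\omega)_j}{2(2\omega+1)}\left[\frac1{(1+\omega)_j}+\frac{(1-\omega)(2-\omega)}{(1+\omega)_{j+2}}\right]\right\rangle,\qquad
I_j^L=\left\langle\frac{\omega(1-\omega)(2\omega)_j}{(2\omega+1)(1+\omega)_{j+1}}\right\rangle. \tag{A5}
$$

Shifting the contour by one unit reverses the sign of $\sin^3\pi\omega$ and crosses the triple pole at $\omega=1$. For rational $R$ with no poles at $\mathrm{Re}\,\omega\ge1/2$, this gives

$$
\langle R(\omega)+R(\omega+1)\rangle=\tfrac12\left[R''(1)+\pi^2R(1)\right].
$$

Hence $\langle1\rangle=\pi^2/4$. The integrals $J_n=\langle(\omega+n)^{-1}\rangle$ satisfy

$$
J_{n-1}+J_n=\frac1{n^3}+\frac{\pi^2}{2n},\qquad J_0=\frac34\zeta(3)+\frac{\pi^2}{2}\ln2 . \tag{A6}
$$

The value of $J_0$ follows by summing the recursion with alternating signs and using $J_n\to0$. The next four values are

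$$
J_1=1.6127153,\quad J_2=0.9796858,\quad J_3=0.7022853,\quad J_4=0.5470403 .
$$

Simplifying Eq. (A5) and taking partial fractions gives

$$
\begin{aligned}
I_0&=\left\langle\frac{2}{(\omega+1)(\omega+2)}\right\rangle=2J_1-2J_2,\\
I_1&=\left\langle\frac{8\omega}{(\omega+1)(\omega+2)(\omega+3)}\right\rangle=-4J_1+16J_2-12J_3,\\
I_2^T&=\left\langle\frac{2\omega(\omega^2+2\omega+7)}{(\omega+2)(\omega+3)(\omega+4)}\right\rangle=\frac{\pi^2}{2}-14J_2+60J_3-60J_4,\\
I_2^L&=\left\langle\frac{2\omega^2(1-\omega)}{(\omega+1)(\omega+2)(\omega+3)}\right\rangle=-\frac{\pi^2}{2}+2J_1-24J_2+36J_3 .
\end{aligned} \tag{A7}
$$

Together with Eq. (A6), these establish Eqs. (6) and (7).

## Appendix C. Energy-Transfer Cut and Comparison Rates

### C.1 Radiative Collisions

A radiative collision fails the $\epsilon=0.1$ cut if $x<0.1$, or if a decay neutrino has $x\xi>0.9$.

For the first case, let $a=x^2/(1-x)$, so that $a\beta\le1/360$. Equations (4) and (5) imply

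$$
P(x)\le\frac1x\int_0^\infty\frac{w\,h(w)\,du}{(1+u)^2}
\le\frac ax\int_0^1d\alpha\,\frac{\ln[1/(a\beta)]}{1-a\beta}
\le1.003\,\frac{2x\,[1+\ln(1/x)]}{1-x}.
$$

Therefore $\int_0^{0.1}P\,dx<0.043$.

For the second case, $d_{T,L}\le3$ bounds the probability by $3(1-0.9/x)\le0.3x^2$ on $0.9\le x\le1$. The total failing fraction is thus below $(0.043+0.3I_2)/C<0.18$.

### C.2 Two-Body Collisions

We take the cross sections of Ref. [8] at $M^2\ll\epsilon s$ and set $y=-t/s$. The entries below are in units of $g^4/(4\pi s)$ and include the multiplicities for three degenerate relics.

| Channel | $d\sigma/dy$ | Integral over $0.1<y<0.9$ |
|---|---|---|
| Same state, $t+u$ | $1/[2y^2(1-y)^2]$ | 13.28 |
| Same state, $s+t$ | $(1-y)^4/y^2$ | 3.54 |
| $s$, two other final species | $2(1-y)^2$ | 0.49 |
| $t$, two other target species | $2[1+(1-y)^2]/y^2$ | 28.37 |

The sum is 45.7. Pair production adds $2[\ln(s/M^2)-1]$ in the same units. Multiplying by the NR density $n_0(1+z)^3/2=n_{\rm eff}/6$ gives Eq. (12).

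Unit optical depth then corresponds to

$$
g_{2\to2}^4=\frac{48\pi mE}{K\,\Sigma'},\qquad \Sigma'=3n_0\int_0^{z_s}\frac{(1+z)\,dz}{H(z)}, \tag{A8}
$$

where the slowly varying $K$ is evaluated at $z_s/2$. For nearby sources, $\Sigma'=\Sigma$. For TXS 0506+056, PKS 0735+178 and KM3-230213A, $\Sigma'$ is $3.22$, $6.41$ and $2.56$ in units of $10^{20}~\mathrm{eV}^2$. At $M=1$ eV, the five rows of Table 1 have $K\simeq70$, 97, 104, 103 and 117.

For a fully UR background of temperature $T=1.68\times10^{-4}$ eV, the factor $n_0/(2m)$ is replaced by $\int dn/|\mathbf p|=T^2/24$. With $K\simeq60$–$70$ for $M$ between 1 and 0.1 eV, this gives the SN 1987A value quoted in Section 6.1.

## References

[1] E. W. Kolb and M. S. Turner, Phys. Rev. D **36**, 2895 (1987).

[2] K. J. Kelly and P. A. N. Machado, JCAP **10**, 048 (2018), arXiv:1808.02889.

[3] C. Döring and S. Vogl, JCAP **07**, 015 (2024), arXiv:2304.08533.

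[4] K. C. Y. Ng and J. F. Beacom, Phys. Rev. D **90**, 065035 (2014), arXiv:1404.2288.

[5] M. Bustamante, C. Rosenstrøm, S. Shalgar and I. Tamborra, Phys. Rev. D **101**, 123024 (2020), arXiv:2001.04994.

[6] I. Esteban, S. Pandey, V. Brdar and J. F. Beacom, Phys. Rev. D **104**, 123014 (2021), arXiv:2107.13568.

[7] Y. He, J. Liu, X.-P. Wang and Y.-M. Zhong, Phys. Rev. D **113**, 043022 (2026), arXiv:2504.20163.

[8] M. Petropavlova, Universe **12**, 320 (2026), arXiv:2505.14332.

[9] M. Bustamante, M. Petropavlova, S. Das and S. K. Agarwalla, "New interactions of high-energy cosmic neutrinos: From the Hubble scale to Earth," arXiv:2612.17079.

[10] S. Shalgar, I. Tamborra and M. Bustamante, Phys. Rev. D **103**, 123008 (2021), arXiv:1912.09115.

[11] H. Bethe and W. Heitler, Proc. R. Soc. A **146**, 83 (1934).

[12] J. D. Bjorken, J. B. Kogut and D. E. Soper, Phys. Rev. D **3**, 1382 (1971).

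[13] S. J. Brodsky, A. Hebecker and E. Quack, Phys. Rev. D **55**, 2584 (1997), arXiv:hep-ph/9609384.

[14] B. Z. Kopeliovich, J. Raufeisen and A. V. Tarasov, Phys. Lett. B **503**, 91 (2001), arXiv:hep-ph/0012035.

[15] L. Landau and G. Rumer, Proc. R. Soc. A **166**, 213 (1938).

[16] N. Blinov, K. J. Kelly, G. Krnjaic and S. D. McDermott, Phys. Rev. Lett. **123**, 191102 (2019).

[17] R. Laha, B. Dasgupta and J. F. Beacom, Phys. Rev. D **89**, 093025 (2014).

[18] J. A. Dror, R. Lasenby and M. Pospelov, Phys. Rev. D **96**, 075036 (2017).

[19] IceCube Collaboration et al., Science **361**, eaat1378 (2018), arXiv:1807.08816.

[20] A. B. Migdal, Phys. Rev. **103**, 1811 (1956).
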